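\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[centering,margin=1.1in]{geometry}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HY}{\mathcal{SE}}
\newcommand{\KL}{\mathfrak{S}}
\newcommand{\ev}{\operatorname{ev}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{rems}[theo]{Remarks}

\title[Smooth Schubert classes via rigidity]
{Smooth Schubert classes in equivariant elliptic cohomology via rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{Keywords: Schubert calculus, hyperbolic formal group law, Hecke algebra, Kazhdan-Lusztig basis, rigidity \\
MSC: 14M15, 14F43, 55N22, 20C08}

\begin{document}

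\begin{abstract}
We give a short proof of the theorem of Lenart and Zainoulline which identifies certain Kazhdan-Lusztig Schubert classes with fundamental classes of Schubert varieties. The proof is the same in all Lie types, and it applies to every smooth Schubert variety. Thus it also recovers, without motivic Chern classes, the general result of Lenart, Su, Zainoulline, and Zhong. It rests on the fact that a polynomial in the inverse Chern classes of the roots is constant as soon as it has no poles.
\end{abstract}

\maketitle

\section{Introduction}
In an oriented cohomology theory beyond $K$-theory, a singular Schubert variety in a flag manifold $G/B$ has no obvious fundamental class, since different resolutions give different answers. For the theory attached to a singular cubic curve, whose formal group law is called hyperbolic, Lenart and Zainoulline \cite{LZ} proposed a substitute. They let the Kazhdan-Lusztig basis of the Hecke algebra act on the class of a point, and called the resulting classes Kazhdan-Lusztig (KL) Schubert classes. They conjectured that the KL-Schubert class of a smooth Schubert variety is its fundamental class. Their main theorem confirms this for products of distinct simple reflections, and for a family of elements in types $A$ and $C$ which includes the longest one. The latter family is treated by induction on the rank, through explicit computations with permutations and signed permutations.

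Further cases were settled in \cite{LZZ}, and the whole conjecture was proved by Lenart, Su, Zainoulline, and Zhong \cite{LSZZ}. Theirs is the only general proof known to us. It passes to equivariant $K$-theory, where it relies on the existence of the motivic Chern class transformation, on the Hecke recursion for the motivic Chern classes of Schubert cells, and on the restriction formula of Aluffi, Mihalcea, Sch\"urmann, and Su \cite[Theorem~9.1]{AMSS}. Duality theorems similar to those in \cite{LSZZ} were recently obtained without these tools in \cite{LZeZ}, where the smooth case is quoted from \cite{LSZZ}.

In this paper we prove the theorem of \cite{LZ}, together with the whole conjecture, by a direct argument. We expand the class of a smooth Schubert variety in the basis which comes from the standard basis of the Hecke algebra. By triangularity, the coefficients are polynomials in the inverse Chern classes of the roots. They have no poles, because we started from a cohomology class. Such a polynomial is constant, and it can be computed by giving all its variables one particular value. At this value the triangular matrix becomes the identity, so the coefficients can be read off.

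The ingredients have a history. The constancy argument is the classical one behind the rigidity of the $\chi_y$-genus; see Atiyah-Hirzebruch \cite{AH} and, for the two-parameter Todd genus, Krichever \cite{Kr}. The change of variables in it is, up to conventions, the morphism of formal group laws used in \cite{LZZ,LSZZ}. Limits at infinity in the torus were applied to Hirzebruch classes by Weber \cite{We}, and to transition matrices in the Hecke algebra by Bump and Nakasuji \cite{BN}. The idea of determining a class by growth conditions on its localizations underlies Okounkov's stable envelopes \cite[Section~9]{Ok} and the axioms for motivic Chern classes in \cite{FRW}. We use no results from these theories. Our contribution is the observation that rigidity, applied to the coefficients above, is enough to prove the conjecture.

\section{Background}\label{background}
We fix the notation, which follows \cite{LZ}, and state the standard facts that we use.

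\subsection{The hyperbolic formal group algebra}
Let $G$ be a simply connected complex semisimple group of rank $n$, with Borel subgroup $B$ and maximal torus $T\subset B$. We write $\Lambda$ for the weight lattice, $\omega_i$ for the fundamental weights, $\Phi^+$ for the positive roots, and $N:=|\Phi^+|$. The simple roots and simple reflections are $\alpha_i$ and $s_i$. The Weyl group $W$ has length function $\ell$, Bruhat order $\le$, and longest element $w_\circ$. The Schubert variety $X(w):=\overline{BwB/B}$ has dimension $\ell(w)$.

Let $\mu:=t+t^{-1}$, $R:=\Z[t^{\pm1},\mu^{-1}]$, and $u:=\mu^{-2}$. We consider the {\em hyperbolic formal group law}
\begin{equation}\label{fgl}
F(x,y)=\frac{x+y-xy}{1-uxy}
\end{equation}
over $R$, and the corresponding (completed) $T$-equivariant oriented cohomology $\HY_T^*(\cdot)$. Its value on a point is the {\em formal group algebra} of \cite[\S2]{CPZ}. This is the power series ring $S=R[[y_{\omega_1},\ldots,y_{\omega_n}]]$, with elements $y_\lambda$, for $\lambda\in\Lambda$, determined by $y_0=0$ and $y_{\lambda+\nu}=F(y_\lambda,y_\nu)$. For a root $\beta$, the relation $F(y_\beta,y_{-\beta})=0$ reads
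\begin{equation}\label{kappa}
\frac{1}{y_\beta}+\frac{1}{y_{-\beta}}=1\,.
\end{equation}

\subsection{The GKM model and Bott-Samelson classes}\label{gkm}
The following facts are proved in \cite{CZZ2}; see also \cite[Section~2]{LSZZ}. Restriction to the fixed points $vB$ embeds $\HY_T^*(G/B)$ into $\bigoplus_{v\in W}S$, so we write a class as $f=(f_v)_{v\in W}$. The class $\zeta_\emptyset$ of the point $X({\rm id})$ takes the value $\prod_{\beta\in\Phi^+}y_{-\beta}$ at the identity, and $0$ elsewhere. The {\em push-pull operators} $Y_i$ on $\HY_T^*(G/B)$ are given by
\begin{equation}\label{pushpull}
(Y_i\,f)_v=\frac{f_v}{y_{-v\alpha_i}}+\frac{f_{vs_i}}{y_{v\alpha_i}}\,.
\end{equation}
If we choose a reduced expression $w=s_{i_1}\ldots s_{i_l}$ for each $w\in W$, then the {\em Bott-Samelson classes} $Y_{i_l}\ldots Y_{i_1}\,\zeta_\emptyset$ form an $S$-basis of $\HY_T^*(G/B)$. (The fixed points are labeled by inverses in \cite{LZ}, but all the functions on $W$ considered here are the same as there.)

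\subsection{Classes of smooth Schubert varieties}
A smooth Schubert variety $X(w)$ has a fundamental class $[X(w)]\in\HY_T^*(G/B)$, namely the pushforward of $1$. Its value at $v$ is $0$ unless $v\le w$. For $v\le w$, it is the Euler class of the normal space to $X(w)$ at $vB$. The weights of this space are the roots $-\beta$ with $\beta\in\Phi^+$ and $s_\beta v\not\le w$, so
\begin{equation}\label{smooth}
[X(w)]_v=\prod_{\beta\in\Phi^+,\ s_\beta v\not\le w}y_{-\beta}\,;
\end{equation}
see \cite[Theorem~7.2.1]{BL} and \cite[Section~3]{LZ}. The number of factors is the codimension $N-\ell(w)$.

\section{Main result}
The {\em Hecke algebra} $\mathcal H$ is generated over $\Z[t^{\pm1}]$ by elements $\tau_i$ which satisfy the braid relations and $\tau_i^2=(t^{-1}-t)\tau_i+1$. It has the standard basis $\{\tau_w\}$, and a ring involution $\eta\mapsto\overline{\eta}$ with $\overline{t}=t^{-1}$ and $\overline{\tau_i}=\tau_i^{-1}$. By \cite[Theorem~1.1]{KL}, for each $w\in W$ there is a unique element $\gamma_w$ such that
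\begin{equation}\label{klb}
\overline{\gamma_w}=\gamma_w\,,\qquad \gamma_w\in\tau_w+\sum_{v<w}t\,\Z[t]\,\tau_v\,.
\end{equation}
These elements form the {\em Kazhdan-Lusztig basis}. The algebra $\mathcal H$ acts on $\HY_T^*(G/B)$ by
\begin{equation}\label{taui}
\tau_i\mapsto\mu Y_i-t\,,\qquad\mbox{so that}\qquad\tau_i^{-1}\mapsto\mu Y_i-t^{-1}\,;
\end{equation}
see \cite{CZZ1,Le,LZZ}.

\begin{defi}[\cite{LZ}]
The {\em KL-Schubert class} of $w\in W$ is $\KL_w:=\mu^{-\ell(w)}\,\gamma_{w^{-1}}\,\zeta_\emptyset$.
\end{defi}

In the statement below, $W_n$ is the Weyl group of type $A_{n-1}$ or $C_n$, realized by permutations or signed permutations, and $W_{n-1}$ is the standard parabolic subgroup fixing the letter $n$.

\begin{theo}\label{mainthm}
If $X(w)$ is smooth, then $\KL_w=[X(w)]$. In particular, this equality holds in the following cases, in each of which $X(w)$ is smooth:
\begin{enumerate}
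\item[{\rm (1)}] $G$ is of any type, and $w$ is a product of distinct simple reflections;
\item[{\rm (2)}] $G$ is of type $A_{n-1}$ or $C_n$, and $w^{-1}$ is the highest representative of a coset in $W_n/W_{n-1}$.
\end{enumerate}
Moreover, $\KL_{w_\circ}=1$ in all types.
\end{theo}

\begin{rems}
(1) Cases (1) and (2) make up the main theorem of Lenart and Zainoulline \cite[Theorem~3.14]{LZ}. The first assertion is \cite[Conjecture~3.12]{LZ}, first proved in \cite{LSZZ}.

(2) Apart from the facts needed to state it, the proof of the first assertion uses only that the Bott-Samelson classes span $\HY_T^*(G/B)$. The Kazhdan-Lusztig basis enters only through its definition \eqref{klb}.
\end{rems}

\section{Proofs}
We set
\[a:=t/\mu\,,\qquad b:=t^{-1}/\mu\,,\qquad p_\beta:=1/y_{-\beta}\quad\mbox{for $\beta\in\Phi^+$}\,.\]
Thus $a+b=1$ and $ab=u$, while $1/y_\beta=1-p_\beta$ by \eqref{kappa}. Let $A$ be the $R$-algebra generated by the elements $p_\beta$ inside the fraction field of $S$. We begin with the rigidity statement.

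\begin{lem}\label{rigid}
There is an $R$-algebra homomorphism $\ev:A\to R$ with $\ev(p_\beta)=a$ for all $\beta\in\Phi^+$. If $c\in A\cap S$, then $c=\ev(c)$.
\end{lem}

\begin{proof}
By \eqref{fgl}, we have $1-aF(x,y)=(1-ax)(1-ay)/(1-uxy)$, and the same holds with $b$ in place of $a$. Hence the units
\[z^\lambda:=\frac{1-a\,y_{-\lambda}}{1-b\,y_{-\lambda}}\in S\]
satisfy $z^{\lambda+\nu}=z^\lambda z^\nu$. Let $K:=\qq(t)$. The series $z^\lambda-1$ has the same linear term as $(a-b)y_\lambda$, so for any basis $\beta_1,\ldots,\beta_n$ of the root lattice we have
\begin{equation}\label{coord}
S\subset K[[y_{\omega_1},\ldots,y_{\omega_n}]]=K[[z^{\beta_1}-1,\ldots,z^{\beta_n}-1]]\,.
\end{equation}
In particular, the elements $z_i:=z^{\alpha_i}$ are algebraically independent over $K$. For $\beta\in\Phi^+$, the element $z^\beta$ is a monomial of positive degree in them, and
\[p_\beta=\frac{a-bz^\beta}{1-z^\beta}\,.\]
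Therefore, every $c\in A$ can be written as $g/h$, where $g,h\in K[z_1,\ldots,z_n]$, the total degrees satisfy $\deg g\le\deg h$, and $h$ is a product of binomials $1-z^\beta$ with $\beta\in\Phi^+$. Evaluation at $z_1=\ldots=z_n=0$ gives the homomorphism $\ev$.

Now let $c\in A\cap S$, and choose such an expression $c=g/h$ with $\deg h$ minimal. Suppose that $h$ has a factor $1-z^\beta$. Being conjugate to a simple root, $\beta$ belongs to a basis $\beta_1=\beta,\beta_2,\ldots,\beta_n$ of the root lattice, and $g$ is a Laurent polynomial in the $z^{\beta_j}$. The substitution $z^{\beta_1}=1$ is defined on the power series ring \eqref{coord}, and it sends $g=ch$ to $0$. So $1-z^\beta$ divides $g$ as a Laurent polynomial. It then divides $g$ in $K[z_1,\ldots,z_n]$, because it is prime to each $z_i$. Cancelling it contradicts the choice of $h$. Thus $h=1$ and $\deg g\le 0$, which means that $c$ is a constant, equal to $\ev(c)$.
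\end{proof}

Next, we consider the classes given by the standard basis of $\mathcal H$, and we normalize their values:
\[\theta_w:=\mu^{-\ell(w)}\,\tau_{w^{-1}}\,\zeta_\emptyset\,,\qquad e_v:=\prod_{\beta\in\Phi^+\cap v\Phi^+}y_{-\beta}\,,\qquad m_{w,v}:=\frac{(\theta_w)_v}{e_v}\,.\]
Note that $\Phi^+\cap v\Phi^+$ consists of the $N-\ell(v)$ positive roots $\beta$ with $s_\beta v>v$.

\begin{lem}\label{matrix}
{\rm (1)} We have $m_{w,w}=1$, and $m_{w,v}=0$ unless $v\le w$.

{\rm (2)} All $m_{w,v}$ lie in $A$, and $\ev(m_{w,v})=0$ for $v\ne w$.
\end{lem}

\begin{proof}
Both parts are clear for $w={\rm id}$. We assume them for $w$, and prove them for $w':=ws_i>w$. By \eqref{taui}, we have $\theta_{w'}=(Y_i-a)\,\theta_w$. Split $W$ into pairs $v<v':=vs_i$. For such a pair, the root $\beta:=v\alpha_i$ is positive, and $e_{v'}=p_\beta\,e_v$. By \eqref{pushpull}, the class $Y_i\,\theta_w$ takes the value $p_\beta(\theta_w)_v+(1-p_\beta)(\theta_w)_{v'}$ at both $v$ and $v'$. Hence
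\begin{equation}\label{rec}
\begin{aligned}
m_{w',v}&=(p_\beta-a)\,m_{w,v}+p_\beta(1-p_\beta)\,m_{w,v'}\,,\\
m_{w',v'}&=m_{w,v}+(b-p_\beta)\,m_{w,v'}\,.
\end{aligned}
\end{equation}
Both expressions vanish unless $v\le w$, in which case $v,v'\le w'$. For $v=w$, the second one gives $m_{w',w'}=1$. This proves (1).

Both expressions also lie in $A$. Since $w$ is the smaller element of its pair, we have $v'\ne w$, so $\ev(m_{w,v'})=0$. It follows that $\ev(m_{w',v})=0$, and that $\ev(m_{w',v'})=\ev(m_{w,v})$, which is $0$ unless $v'=w'$. This proves (2).
\end{proof}

The two lemmas combine into an expansion formula.

\begin{prop}\label{expand}
Let $f\in\HY_T^*(G/B)$ be such that $f_v/e_v\in A$ for all $v\in W$. Then
\[f=\sum_{v\in W}\ev(f_v/e_v)\,\theta_v\,.\]
\end{prop}

\begin{proof}
As $Y_i$ acts by $\mu^{-1}(\tau_i+t)$, each Bott-Samelson class is an $R$-linear combination of the classes $\theta_w$. So we can write $f=\sum_w c_w\theta_w$ with $c_w\in S$. By Lemma~\ref{matrix}~(1), we have
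\[f_v/e_v=c_v+\sum_{w>v}c_w\,m_{w,v}\,.\]
Since $f_v/e_v$ and all $m_{w,v}$ lie in $A$, decreasing induction on $\ell(v)$ shows that $c_v\in A$. We may therefore apply $\ev$, which gives $\ev(f_v/e_v)=\ev(c_v)$ by Lemma~\ref{matrix}~(2). Finally, $\ev(c_v)=c_v$ by Lemma~\ref{rigid}.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem {\rm \ref{mainthm}}]
Let $X(w)$ be smooth, and let $v\le w$. The condition $s_\beta v\not\le w$ forces $s_\beta v>v$, so \eqref{smooth} gives
\[\frac{[X(w)]_v}{e_v}=\prod_{\beta\in\Phi^+,\ v<s_\beta v\le w}p_\beta\,.\]
This product has $(N-\ell(v))-(N-\ell(w))=\ell(w)-\ell(v)$ factors. By Proposition~\ref{expand}, we obtain
\[[X(w)]=\sum_{v\le w}a^{\ell(w)-\ell(v)}\,\theta_v=\mu^{-\ell(w)}\,\eta\,\zeta_\emptyset\,,\qquad\mbox{where}\quad\eta:=\sum_{v\le w}t^{\ell(w)-\ell(v)}\,\tau_{v^{-1}}\,.\]

It remains to see that $\eta=\gamma_{w^{-1}}$. This is the classical fact that the Kazhdan-Lusztig polynomials of a smooth Schubert variety equal $1$ \cite[Theorem~A2]{KL}, but it also follows from the formula just proved. Indeed, apply $t\mapsto t^{-1}$ to the coefficients of the power series in $S$. This fixes $\mu$ and all $y_\lambda$, because $F$ is defined over $\Z[u]$. So it fixes $\zeta_\emptyset$ and $[X(w)]$, and it commutes with the operators $Y_i$. By \eqref{taui}, it takes $\eta\,\zeta_\emptyset$ to $\overline{\eta}\,\zeta_\emptyset$, and hence $\overline{\eta}\,\zeta_\emptyset=\eta\,\zeta_\emptyset$. The classes $\theta_v$ are linearly independent by Lemma~\ref{matrix}~(1), so $\overline{\eta}=\eta$. Now \eqref{klb} shows that $\eta=\gamma_{w^{-1}}$, that is, $[X(w)]=\KL_w$.
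\end{proof}

\begin{proof}[Proof of the remaining assertions of Theorem {\rm \ref{mainthm}}]
Since $X(w_\circ)=G/B$, we have $\KL_{w_\circ}=1$. The smoothness of $X(w)$ in cases (1) and (2) is well known \cite{Fan,BL}; we recall the reasons.

In case (1), we use induction on $\ell(w)$. Write $w=vs_i$, where $v$ is a product of distinct simple reflections other than $s_i$. Let $P$ and $P_i$ be the standard parabolic subgroups corresponding to these reflections and to $s_i$, respectively. As $P\cap P_i=B$, the projection $G/B\to G/P_i$ embeds $P/B$, and hence its subvariety $X(v)$. The preimage of the embedded copy of $X(v)$ is $X(w)$. So $X(w)$ is a $\PP^1$-bundle over the smooth variety $X(v)$.

In case (2), let $P$ be the standard parabolic subgroup with Weyl group $W_{n-1}$. Then $G/P$ is $\PP^{n-1}$ or $\PP^{2n-1}$, and its Schubert varieties are linear subspaces. As $w^{-1}$ is highest in its coset, $X(w^{-1})$ is the preimage of one of them under the fibration $G/B\to G/P$, so it is smooth. Inversion in $G$ exchanges $\overline{Bw^{-1}B}$ and $\overline{BwB}$, so $X(w)$ is smooth as well.
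\end{proof}

\begin{rems}
(1) Lemma~\ref{rigid} takes the place of the computations with the formal group law in \cite{LZ}. For instance, in type $A_2$ with simple roots $\alpha$ and $\beta$, the sum
\[p_\alpha\,p_{\alpha+\beta}+(1-p_\alpha)\,p_\beta+(1-p_\beta)(1-p_{\alpha+\beta})\]
lies in $S$, because it is the pushforward of $1$ from $\PP^2$ to a point. Hence it equals $a^2+ab+b^2=1-u$. After rearranging, this is the first identity in \cite[Lemma~4.2]{LZ}, which drives the induction there.

(2) The classes $\theta_w$ play the role which the motivic Chern classes of Schubert cells have in \cite{LSZZ}, and Proposition~\ref{expand} replaces the additivity of those classes. The recursion \eqref{rec} is a form of the usual one for Demazure-Lusztig operators, cf.~\cite{NN}.

(3) Proposition~\ref{expand} also characterizes the KL-Schubert classes of singular Schubert varieties. In terms of the Kazhdan-Lusztig polynomials, we have $\KL_w=\sum_{v\le w}a^{\ell(w)-\ell(v)}P_{v,w}(t^{-2})\,\theta_v$ for every $w$. So $\KL_w$ is the unique class $f$ such that, for all $v\in W$, the element $f_v/e_v$ lies in $A$ and $\ev(f_v/e_v)=a^{\ell(w)-\ell(v)}P_{v,w}(t^{-2})$.
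\end{rems}

\end{document}
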